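\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Acyclic Edge-Colourings of $K_n$ with $n + O(1)$ Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  A proper edge-colouring is acyclic if no cycle uses only two colours.
  Kotzig's perfect 1-factorization conjecture is equivalent to the statement that, for every odd $n \ge 3$, the complete graph $K_n$ has an acyclic edge-colouring with $n$ colours.
  For general $n$ the known constructions need an unbounded number of additional colours, governed by the gaps between primes.
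  We prove that $n + C$ colours suffice for every $n$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A 1-factorization of a graph is \emph{perfect} if every two of its factors form a Hamilton cycle.
Kotzig's conjecture~\cite{kotzig} asserts that every complete graph of even order at least $4$ has one.
It is known for the orders $p + 1$~\cite{kotzig} and $2p$~\cite{anderson}, where $p$ is an odd prime, and for finitely many others; see the survey~\cite{rosa}.
Maciosowski~\cite{maciosowski} recently added the order $92$, and the smallest open order is $64$.
Cheng and Sgueglia~\cite{cheng} proved an asymptotic version: for even $n$, some 1-factorization of $K_n$ has $n - o(n)$ factors that pairwise form Hamilton cycles.
Their construction starts from a prime close to $n$.

The conjecture can also be stated as a colouring problem~\cite{asz}.
Let $a'(G)$ be the least number of colours in an \emph{acyclic} edge-colouring of $G$, that is, a proper one with no two-coloured cycle.
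For odd $n \ge 3$ we have $a'(K_n) \ge n$, with equality if and only if $K_{n + 1}$ has a perfect 1-factorization.
Indeed, in an acyclic colouring with $n$ colours any two classes form a Hamilton path, and joining a new vertex to the vertex missed by each colour closes all these paths.
Deleting a vertex reverses the construction.
Complete graphs are also a basic open case of the conjecture of Fiam\v{c}\'{\i}k~\cite{fiamcik} and of Alon, Sudakov and Zaks~\cite{asz} that $a'(G) \le \Delta(G) + 2$.
The standard bound $a'(K_n) \le n + o(n)$ comes from embedding $K_n$ in a complete graph of prime order (see~\cite{amr,asz}), and with the theorem of Baker, Harman and Pintz~\cite{bhp} the error term is $O(n^{0.525})$.
This method cannot give a bounded error, because the orders covered by the known families have density zero.

Here we show that $a'(K_n) \le n + C$ for an absolute constant $C$ (Theorem~\ref{thm:main}).
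So the colouring form of Kotzig's conjecture holds up to an additive constant.
We do not prove the conjecture itself, and we obtain no new perfect 1-factorization.

The proof uses no information about the distribution of primes.
We start from a 1-factorization built from reflections of $\Z_\ell$, as in Kotzig's construction, but on three copies of $\Z_\ell$.
It is designed so that no two-coloured cycle winds around $\Z_\ell$.
We then shift the colour of every edge by a bounded amount.
After the shift, a walk that used to close up returns to a point near its start, so the cycles open into spirals.
As in~\cite{cheng}, we detect whether a walk closes by comparing sums of endpoints in the two colours.
The shifts have to add up to a nonzero number around every cycle and stay bounded along the way, and roots of unity achieve both.
The construction fails only at a bounded number of vertices and on a graph of bounded degree, for which we use the additional colours.

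\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
  There is a constant $C$ such that, for every $n \ge 3$, the graph $K_n$ has an acyclic edge-colouring with at most $n + C$ colours in which $n$ of the colour classes each miss at most $C$ vertices.
\end{theorem}

Any two of these $n$ classes therefore form a Hamilton cycle with at most $C$ edges removed.
We prove the theorem at the end of Section~\ref{sec:remaining}.
The constants $Q$, $N$, $R$, $M$ and $B$ below are chosen in this order.
They do not depend on the parameter $\ell$, and neither do the constants implied by $O(\cdot)$.

\subsection{A Factorization on Three Sheets}\label{sec:sheets}

Let $\ell$ be odd and let $V = \Z_\ell \times \Z_3$.
We call $\Z_\ell \times \{e\}$ the \emph{sheet} $e$.
The first entry of a vertex is always represented by an integer in $(-\ell/2, \ell/2)$, and this orders each sheet.
Put
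\[ \nu_0 = \nu_1 = 1, \qquad \nu_2 = -2. \]
These numbers sum to zero, and every $\nu_e + \nu_f \in \{2, -1, -4\}$ is invertible modulo $\ell$.

An \emph{arc} is an ordered pair $((x, e), (y, f))$ of vertices, possibly equal.
Its \emph{type} is $(e, f)$, and its \emph{coordinates} are the unique $(t, a) \in \Z_\ell^2$ with
\begin{equation}\label{eq:coordinates}
  x = \nu_e a + t, \qquad y = \nu_f a - t.
\end{equation}
The reversed arc has type $(f, e)$ and coordinates $(-t, a)$.
Let $\chi \colon \Z_\ell^2 \to \Z_3$ satisfy $\chi(-t, a) = \chi(t, a)$; we choose it in Section~\ref{sec:switching}.
The \emph{old colour} of the arc is
\[ (a,\; e + f - \chi(t, a)) \in \Z_\ell \times \Z_3, \]
and it does not change under reversal.

Given a colour $\alpha = (a, i)$ and a vertex $u = (x, e)$, exactly one arc of old colour $\alpha$ starts at $u$, namely the one with $t = x - \nu_e a$ and $f = i + \chi(t, a) - e$.
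We write $\sigma_\alpha u$ for its other end.
Then $\sigma_\alpha$ is an involution with exactly one fixed point.
Joining the fixed points to a new vertex would give a 1-factorization of $K_{3\ell + 1}$.

From now on $\alpha = (a, i)$ and $\beta = (b, j)$ are distinct colours and $\delta = b - a$.
The \emph{walk} from a vertex $u_0$ is the sequence $u_m = (x_m, e_m)$ with $u_{m + 1} = \sigma_\alpha u_m$ for even $m$ and $u_{m + 1} = \sigma_\beta u_m$ for odd $m$.
Put
\[ t_k = x_0 - \nu_{e_0} a + k\delta \quad (k \in \Z), \qquad g_0(k) = i + \chi(t_k, a), \qquad g_1(k) = j + \chi(t_k, b). \]
Define integer \emph{positions} by $k_0 = 0$ and $k_{m + 1} = k_m + \nu_{e_{m + 1}}$.
By~\eqref{eq:coordinates} and induction, the arc $(u_m, u_{m + 1})$ has coordinates $(t_{k_m}, a)$ for even $m$ and $(-t_{k_m}, b)$ for odd $m$.
Hence
\begin{equation}\label{eq:rule}
  e_{m + 1} = g_{m \bmod 2}(k_m) - e_m, \qquad k_{m + 1} = k_m + \nu_{e_{m + 1}}.
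\end{equation}
The \emph{state} at step $m$ is $(k_m, e_m, m \bmod 2)$.
It determines $u_m$, the next state and the previous state.
So if the positions are bounded, then the sequence of states is periodic from the start.
In that case we write $P$ for its least period, which is even.

\begin{example}\label{ex:hexagon}
  Let $\chi = 0$, $\alpha = (0, 0)$ and $\beta = (\delta, 1)$.
  The walk from $(x, 0)$ is
  \[ (x, 0),\ (-x, 0),\ (x + 2\delta, 1),\ (-x - 2\delta, 2),\ (x - 2\delta, 2),\ (2\delta - x, 1),\ (x, 0). \]
  It closes after six steps, whatever $\delta$ and $\ell$ are.
  If the second reflection were shifted by $1$, the walk would instead arrive at $(x + 1, 0)$.
\end{example}

We call a position $k$ a \emph{trap} if $g_0$ and $g_1$ are constant on $\{k - 4, \ldots, k + 4\}$ and take different values there.

\begin{lemma}\label{lem:trap}
  If a walk visits a trap, then its states are periodic with $P \le 6$.
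\end{lemma}
\begin{proof}
  Apply~\eqref{eq:rule} six times from the trap with $g_0$ and $g_1$ replaced by their values at the trap.
  Then $e_{m + 2} = e_m + (-1)^m (g_1 - g_0)$, so three consecutive terms $e_m$ with indices of the same parity run through $\Z_3$.
  The six changes of position are thus $1, 1, 1, 1, -2, -2$ in some order.
  Their partial sums lie in $[-4, 4]$, so these are the actual steps of the walk, and the state repeats.
\end{proof}

\subsection{The Switching Function}\label{sec:switching}

We now choose $\chi$ so that every pair of colours has traps.
Let $\T = \mathbb{R}/\ell\Z$ and let $\|t\|$ be the distance from $t \in \T$ to $0$.
We view $\Z_\ell^2$ inside $\T^2$ and call $\T \times \{a\}$ the \emph{row} $a$.
\emph{Width} refers to the coordinate $t$ and \emph{height} to the coordinate $a$.
For integers $c$ and $q \ge 1$ let
\[ L(c, q) = \Bigl\{ (t, a) \in \T^2 \Bigm| t + ca \in \tfrac{\ell}{q}\bigl(\Z + \tfrac12\bigr) \Bigr\}. \]
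This is a family of parallel lines, and it avoids $\Z_\ell^2$ because $\ell$ is odd.
Its \emph{mirror image} under $(t, a) \mapsto (-t, a)$ is $L(-c, q)$.

The families $L(31, Q)$ and $L(-31, Q)$ cut $\T^2$ into $62Q^2$ open \emph{diamonds}, each of width $\ell/Q$ and height $\ell/(31Q)$.
The \emph{quiet zone} is the set of points with $\|4t\| \le \ell/40$.
All these objects scale with $\ell$, so we can choose $\chi$ once and rescale it.

\begin{lemma}\label{lem:switching}
  If $Q$ is large enough and $N = 41Q$, then there is a function $\chi \colon \T^2 \to \Z_3$ such that:
  \begin{enumerate}[label = (\alph*)]
    \item $\chi(-t, a) = \chi(t, a)$, and $\chi$ is constant on every diamond and zero on the quiet zone;
    \item for all $a, b \in \T$ with $\delta = b - a \ne 0$ and all $d \in \Z_3$, there is an open interval $J \subset \T$ of length greater than $\min(\|\delta\|, \ell/N)$ with
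          \[ \chi(t + k\delta, a) = d \quad \text{and} \quad \chi(t + k\delta, b) = 0 \qquad \text{for all } t \in J \text{ and } 0 \le k \le 9. \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Rescale so that $\ell = 1$.
  Put $\chi = 0$ on the lines $L(\pm 31, Q)$ and on the diamonds that meet the quiet zone.
  The other diamonds form mirror pairs, and we give each pair an independent uniformly random value.
  Then (a) holds.

  Fix $a \ne b$.
  We first find an open interval $J_0$ of the required length such that each of the twenty segments
  \[ (J_0 + k\delta) \times \{a\}, \qquad (J_0 + k\delta) \times \{b\} \qquad (0 \le k \le 9) \]
  lies in one diamond, and no diamond is used in both rows.

  Suppose that $\|\delta\| \ge 1/(31Q)$.
  Then no diamond meets both rows.
  The set of $t$ for which one of the points $(t + k\delta, a)$, $(t + k\delta, b)$ lies on $L(\pm 31, Q)$ has period $1/Q$ and at most $40$ points in each period.
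  So its complement contains an interval $J_0$ of length $1/(40Q) > 1/N$.

  Suppose instead that $\|\delta\| < 1/(31Q)$.
  A line of $L(31, Q)$ crosses the two rows at the ends of an open interval $I$ of length $31\|\delta\| < 1/Q$, and it separates $(t, a)$ from $(t, b)$ for $t \in I$.
  Over $I$, each row meets $L(-31, Q)$ at most once and does not meet $L(31, Q)$.
  Thus $I$ has a subinterval of length at least $31\|\delta\|/3 > 10\|\delta\|$ over which the two rows lie in two fixed, distinct diamonds.
  This subinterval contains $J_0, J_0 + \delta, \ldots, J_0 + 9\delta$ for some $J_0$ of length greater than $\|\delta\|$.

  The $Q$ translates $J_0 + m/Q$ have the same properties.
  Call a translate a \emph{candidate} if none of its twenty diamonds meets the quiet zone.
  Each $k$ excludes at most $Q/20 + 12$ translates, so there are at least $Q/2 - 120$ candidates.
  For a candidate, no diamond used in row $a$ is the mirror image of one used in row $b$.
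  In the first case above this holds because mirror images meet the same rows.
  In the second case the two diamonds share a value of $t$, so if they were mirror images, then $\|2t\| \le 1/Q$ and they would meet the quiet zone.
  Hence, for each $d$, a candidate satisfies (b) with probability at least $3^{-20}$.

  A candidate depends on at most $20$ of the random values, and each value affects at most $40$ candidates.
  For large $Q$ we can therefore select at least $Q/2000$ candidates that depend on disjoint sets of values.
  They all fail with probability at most $(1 - 3^{-20})^{Q/2000}$.
  The event that every candidate fails is determined by $d$ and the list of the twenty diamonds of $J_0$.
  So there are at most $3(62Q^2)^{20}$ such events, and for large $Q$ there is a positive probability that none occurs.
\end{proof}

We fix an odd $Q \ge 100$, together with $N$ and $\chi$ as in Lemma~\ref{lem:switching}.
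From now on we assume that $\ell$ is large and that
\[ \ell \equiv 1 \pmod{N!}. \]

For a type $(e, f)$, the families $L(\nu_e, 3N)$ and $L(-\nu_f, 3N)$ cut $\T^2$ into open parallelograms, which we call \emph{boxes}.
By~\eqref{eq:coordinates}, these are the lines on which $x$ or $y$ belongs to
\[ \Gamma = \tfrac{\ell}{3N}\bigl(\Z + \tfrac12\bigr). \]
A box has height less than $\ell/N$ and width less than $2\ell/N$.
The \emph{cells} of type $(e, f)$ are the boxes contained in the quiet zone and the pieces into which $L(\pm 31, Q)$ cuts the other boxes.
Cells of different types are regarded as different.
Every arc lies in exactly one cell of its own type, and we write $Z_\alpha(u)$ for the cell of $(u, \sigma_\alpha u)$.
The following properties are immediate.
\begin{enumerate}[label = (C\arabic*)]
  \item Cells are convex, and up to scaling they do not depend on $\ell$.
  \item Reversal takes the arcs of a cell $Z$ to the arcs of its mirror image $\overline{Z}$, which is a cell of the reversed type.
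  \item The function $\chi$ is constant on each cell. So all arcs of a cell have the same second entry in their old colour.
  \item On a cell, each of $x = \nu_e a + t$ and $y = \nu_f a - t$ stays in an interval of length $\ell/(3N)$ inside $(-\ell/2, \ell/2)$. Here we use that $\ell/2 \in \Gamma$, as $3N$ is odd.
\end{enumerate}
By (C4), if two arcs of a cell have initial vertices that differ by $d$ modulo $\ell$, where $|d| < \ell/2$, then the integers representing them differ by exactly $d$.
The same holds for terminal vertices.

\subsection{Walks}\label{sec:walks}

Traps keep every walk in a bounded range of positions.
The walk may still be long, but it then consists of a bounded number of regular pieces.

\begin{lemma}\label{lem:walks}
  The states of every walk are periodic, and there is a constant $R \ge 6$ such that:
  \begin{enumerate}[label = (\alph*)]
    \item if $\|\delta\| < \ell/N$ and $i \ne j$, then $P \le R$;
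    \item if $\|\delta\| < \ell/N$ and $i = j$, then $Z_\alpha(u_m) = Z_\beta(u_m)$ for all but at most $R$ steps $m \in \{0, \ldots, P - 1\}$;
    \item if $\|\delta\| \ge \ell/N$, then there are a prime $p \le N$ and an integer $\eta$ not divisible by $p$ with the following property.
          Apart from at most $R$ steps, $\{0, \ldots, P - 1\}$ splits into at most $R$ arithmetic progressions with even differences.
          Along each progression the arcs $(u_m, u_{m + 1})$ lie in one cell, and the pair of integers $(x_m, x_{m + 1})$ changes each time by $(\mu\eta, -\mu\eta)$, for a fixed integer $\mu$ with $1 \le |\mu| \le 12$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $\delta = 0$, then $i \ne j$ and every position is a trap.
  If the walk visits a trap, then all the claims follow from Lemma~\ref{lem:trap}.
  So we assume that $\delta \ne 0$ and that the walk visits no trap.

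  Let $s$ be the least positive integer with $\|s\delta\| < \ell/N$.
  By the pigeonhole principle $s \le N$.
  Let $\eta \equiv s\delta \pmod{\ell}$ with $|\eta| < \ell/N$.
  Since $s$ is coprime to $\ell$, we have $\eta \ne 0$.
  Moreover $\gcd(s, \eta) = 1$, because a common prime factor could be cancelled from the congruence, against the minimality of $s$.
  Note also that $|\eta| \le \min(\|\delta\|, \ell/N)$.

  Take $J$ from Lemma~\ref{lem:switching} with $d \ne j - i$.
  Whenever $t_k \in J$, both $k + 4$ and $k + 5$ are traps.
  The walk changes its position by at most $2$ in each step, so it cannot pass them.
  As $J$ is longer than $|\eta|$, the sequence $t_{qs} = t_0 + q\eta$ meets $J$ at least once in any $\lceil \ell/|\eta| \rceil + 1$ consecutive values of $q \in \Z$.
  Hence $|k_m| = O(\ell/|\eta|)$ for all $m$, and the states are periodic.

  Let $L$ be the union of $L(\pm 31, Q)$, $L(\pm 1, 3N)$ and $L(\pm 2, 3N)$.
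  It is its own mirror image and contains the boundaries of all cells.
  Call a position $k$ \emph{critical} if $L$ meets row $a$ or row $b$ at some $t$ with $\|t - t_k\| \le 40|\eta|$.
  The two rows meet $L$ in $O(1)$ points.
  As $k$ runs through one residue class modulo $s$ in the range of the walk, $t_k$ moves in steps of $\eta$ and goes around $\T$ only $O(1)$ times.
  So this range contains $O(1)$ critical positions.
  A position belongs to six states, so only $O(1)$ steps of a period take place at critical positions.
  \begin{enumerate}[label = (\alph*)]
    \item
          Here $s = 1$ and we may take $\delta = \eta$.
          Let $k$ be a position that is not critical.
          Along a line of $L$, the coordinate $t$ changes at most $31$ times as fast as the coordinate $a$.
          So $L$ misses the rectangle
          \begin{equation}\label{eq:rectangle}
            \{ (t, a') \mid \|t - t_k\| \le 9|\delta|,\ a' \text{ between } a \text{ and } a + \delta \}.
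          \end{equation}
          Thus $\chi$ is constant on this rectangle, and $k$ is a trap because $i \ne j$.
          Hence the walk visits only critical positions, and $P = O(1)$.
    \item
          Suppose that $k = k_m$ is not critical, so that $L$ again misses~\eqref{eq:rectangle}.
          For even $m$, the two arcs starting at $u_m$ have coordinates $(t_k, a)$ and $(t_k - \nu_{e_m}\delta, b)$, which lie in~\eqref{eq:rectangle}.
          For odd $m$, their coordinates lie in the mirror image of~\eqref{eq:rectangle}.
          Since $i = j$, the two arcs have the same type, and so the same cell.
    \item
          Here $s \ge 2$, and we let $p$ be a prime factor of $s$.
          The steps at positions that are not critical form $O(1)$ runs of consecutive steps.
          We discard the runs with at most $6s$ steps.
          Among the first $6s + 1$ steps of any other run there are two, $m_0$ and $m_0 + r$ with $r > 0$, whose states agree except for a shift of the position by a multiple $\mu s$ of $s$.
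          Then $r$ is even, $r \le 6s$ and $|\mu| \le 12$.
          If $\mu = 0$, then $P \le 6s$ and we are done.

          Let $\mu \ne 0$.
          If $k$ is not critical, then $L$ does not meet either row between $t_k$ and $t_{k + \mu s} = t_k + \mu\eta$.
          By~\eqref{eq:rule} and induction, for every $m \ge m_0$ in the run, the state at $m + r$ is the state at $m$ with its position shifted by $\mu s$.
          The two arcs lie in the same cell, and their first coordinates differ by $(-1)^m \mu\eta$.
          We split the run from $m_0$ onwards into residue classes modulo $r$ and apply~\eqref{eq:coordinates} and (C4).\qedhere
  \end{enumerate}
\end{proof}

\subsection{Weights}\label{sec:weights}

Let $M = N!\,(12R)!$ and let $\zeta \in \mathbb{C}$ be a primitive $M$th root of unity.
For a vertex $u = (x, e)$, with $x$ an integer in $(-\ell/2, \ell/2)$, put
\[ w(u) = (\zeta^{x}, \zeta^{2x}, \ldots, \zeta^{Rx}). \]
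By the Vandermonde determinant, any $R$ or fewer distinct values of $w$ are linearly independent.

Let $\Lambda$ be the direct sum of copies of $\Z[\zeta]^R$, one for each cell.
It is a free abelian group of finite rank and does not depend on $\ell$.
Let $\lambda_\alpha(u) \in \Lambda$ have the entry $w(u)$ at the cell $Z_\alpha(u)$ and zero elsewhere.
The \emph{weight} of an arc $(u, u')$ of old colour $\alpha$ is
\[ \lambda(u, u') = \lambda_\alpha(u) + \lambda_\alpha(u'). \]
It is unchanged by reversal.
By (C2) it depends only on the cell of the arc and the residues of its two ends modulo $M$, so only finitely many weights occur.
For a walk we put
\[ S_m = \sum_{q = 0}^{m - 1} (-1)^q \lambda(u_q, u_{q + 1}). \]

\begin{lemma}\label{lem:bounded}
  There is a finite set $\mathcal{S} \subset \Lambda$, independent of $\ell$, that contains $S_0, \ldots, S_P$ for every walk.
\end{lemma}
\begin{proof}
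  It suffices to write each $S_m$ as a signed sum of $O(1)$ elements of the form $\lambda_\alpha(u)$ or $\lambda_\beta(u)$.
  In case (a) of Lemma~\ref{lem:walks} this is clear.
  In case (b), collecting the terms of each vertex expresses $S_m$, up to two end terms, as the sum of $\lambda_\alpha(u_q) - \lambda_\beta(u_q)$ over $0 < q < m$.
  At most $R$ of these differences are nonzero.

  In case (c), let $1 \le r \le R$ and $1 \le |\mu| \le 12$.
  The prime $p$ divides $N!$ but not $\eta$, and $r\mu$ divides $(12R)!$.
  So $p$ occurs in $M$ to a higher power than in $r\mu\eta$.
  Hence $\zeta^{r\mu\eta} \ne 1$ and
  \[ \sum_{q = 0}^{M - 1} \zeta^{\pm qr\mu\eta} = 0. \]
  Along one progression the sign and the cell are constant, so any $M$ consecutive terms of it contribute zero.
  At most $R + RM$ terms of $S_m$ remain.
\end{proof}

The cancellation never extends to a whole period.
The first half of the next proof is modelled on the classical fact that an invariant measure of a minimal interval exchange is determined by the measures of the exchanged intervals (compare~\cite{katok}).

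\begin{lemma}\label{lem:nonzero}
  Every walk satisfies $S_P \ne 0$.
\end{lemma}
\begin{proof}
  Let $U$ be the orbit of $u_0$ under the group generated by $\sigma_\alpha$ and $\sigma_\beta$.
  It is an alternating cycle, which the walk goes around, or an alternating path, along which the walk goes back and forth.
  In both cases all vertices of $U$ occur equally often among $u_0, \ldots, u_{P - 1}$.
  So $S_P$ is a positive multiple of $\sum_{u \in U} (\lambda_\alpha(u) - \lambda_\beta(u))$.
  Let $U_\alpha(Z) = \{u \in U \mid Z_\alpha(u) = Z\}$, and define $U_\beta(Z)$ likewise.
  If $S_P = 0$, then for every cell $Z$
  \begin{equation}\label{eq:balance}
    \sum_{u \in U_\alpha(Z)} w(u) = \sum_{u \in U_\beta(Z)} w(u).
  \end{equation}

  \emph{Case 1: $i \ne j$ or $\|\delta\| \ge \ell/N$.}
  By (C3) and the bound on the height of a box, no cell contains arcs of both colours.
  Call a set of vertices \emph{null} if its values of $w$ sum to zero.
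  By~\eqref{eq:balance}, all the sets $U_\alpha(Z)$ and $U_\beta(Z)$ are null.

  List the vertices of $U$ in each sheet in increasing order.
  By (C1) and (C4), the sets $U_\alpha(Z)$ partition these lists into intervals.
  Cut each list after every null initial segment, and call the resulting pieces \emph{blocks}.
  Every block is null, so it has at least three vertices by linear independence.
  Each $U_\alpha(Z)$ is a union of blocks, and the cuts inside it are exactly the places that split it into two null parts.

  The involution $\sigma_\alpha$ maps $U_\alpha(Z)$ onto $U_\alpha(\overline{Z})$.
  By (C4) it acts there as $x \mapsto c - x$ for a fixed integer $c$.
  Since $\zeta^{r(c - x)} = \zeta^{rc}\,\overline{\zeta^{rx}}$, a subset of $U_\alpha(Z)$ is null if and only if its image is.
  So $\sigma_\alpha$ maps each block onto a block and reverses its order.
  The same is true of $\sigma_\beta$.
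  The first and last vertices of the blocks therefore form a nonempty proper subset of $U$ that is invariant under both involutions.
  This is impossible, since $U$ is one orbit.

  \emph{Case 2: $i = j$ and $\|\delta\| < \ell/N$.}
  We take $\delta$ to be an integer with $0 < |\delta| < \ell/N$.
  Cancel the vertices common to both sides of~\eqref{eq:balance}.
  By Lemma~\ref{lem:walks}~(b), at most $R$ vertices remain.
  By linear independence, each value of $w$ then occurs equally often on the two sides.
  In particular
  \begin{equation}\label{eq:counts}
    |U_\alpha(Z)| = |U_\beta(Z)| \quad \text{for every cell } Z.
  \end{equation}

  We claim that $Z_\alpha(u) = Z_\beta(u)$ for all $u \in U$.
  Otherwise let $u = (x, e)$ be the first vertex of $U$ in its sheet for which $Z = Z_\alpha(u)$ and $Z' = Z_\beta(u)$ differ.
  By~\eqref{eq:counts} there are $x', x'' > x$ with $Z_\beta(x', e) = Z$ and $Z_\alpha(x'', e) = Z'$.
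  Draw the cells in the linear coordinates $(t + \nu_e a, a)$.
  By (C1) and (C4), $Z$ contains the segment from $(x, a)$ to $(x', a + \delta)$, and $Z'$ contains the segment from $(x'', a)$ to $(x, a + \delta)$.
  These segments cross, so $\chi$ has the same value on $Z$ and $Z'$.
  As $i = j$, the two cells have the same type.
  But distinct cells of one type are disjoint, and this proves the claim.

  Now let $Z = Z_\alpha(u_0)$ have type $(e, f)$.
  By the claim and (C2), the arcs of the walk lie alternately in $Z$ and $\overline{Z}$.
  So $x_{m + 2} = x_m + (\nu_e + \nu_f)\delta$ for all even $m$, and by (C4) this is an equation of integers.
  This contradicts periodicity.
\end{proof}

\subsection{Recolouring}\label{sec:recolouring}

Finitely many hyperplanes do not cover the dual lattice of $\Lambda$.
So there is a homomorphism $\psi \colon \Lambda \to \Z$ that is nonzero on $\mathcal{S} \setminus \{0\}$.
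After multiplying $\psi$ by $M$, we may assume that all its values are divisible by $M$, and hence by $4$.
Let $B$ be the maximum of $|\psi|$ on $\mathcal{S}$.

The \emph{shift} of an arc $(u, u')$ is $h = \psi(\lambda(u, u'))$.
Every weight equals $S_1$ for some walk, so $|h| \le B$.
If an edge has type $(e, f)$, old colour $(a, i)$ and shift $h$, then its \emph{new colour} is
\[ \Bigl( a - \frac{h}{\nu_e + \nu_f},\; i \Bigr). \]
Thus an edge $\{(x, e), (y, f)\}$ of new colour $(a', i)$ and shift $h$ satisfies
\begin{equation}\label{eq:sum}
  x + y \equiv (\nu_e + \nu_f) a' + h \pmod{\ell}.
\end{equation}
An edge with coordinates $(t, a)$ is \emph{safe} if its cell contains the square $[t - 3B, t + 3B] \times [a - 3B, a + 3B]$.
Neither the new colour nor safety depends on the orientation of the edge.

\begin{lemma}\label{lem:shadow}
  If $\{(x, e), (y, f)\}$ is a safe edge with new colour $\alpha$ and shift $h$, and $d$ is a multiple of $M$ with $|d| \le B$, then
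  \[ \sigma_\alpha(x + d, e) = (y - d - h, f), \]
  and this arc also has shift $h$.
  The integers $x + d$ and $y - d - h$ lie in $(-\ell/2, \ell/2)$.
\end{lemma}
\begin{proof}
  Let the edge have coordinates $(t, a)$ and let $\alpha = (a', i)$, so that $\|a' - a\| \le B$.
  The arc of old colour $\alpha$ starting at $(x + d, e)$ has coordinates $(t', a')$ with $t' = t + d + \nu_e(a - a')$.
  This point lies in the square above.
  So $\chi(t', a') = \chi(t, a)$, and the arc has type $(e, f)$ and lies in the same cell as the edge.
  By~\eqref{eq:sum} it ends at $(y - d - h, f)$, and (C4) gives the last claim.
  The ends have moved by multiples of $M$, so the weight is the same.
\end{proof}

\begin{lemma}\label{lem:safe}
  The new colouring of the safe edges has the following properties:
  \begin{enumerate}[label = (\alph*)]
    \item it is proper;
    \item it has no two-coloured cycle;
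    \item each of its $3\ell$ colour classes misses $O(1)$ vertices.
  \end{enumerate}
\end{lemma}
\begin{proof}\hspace{0pt}
  \begin{enumerate}[label = (\alph*)]
    \item
          By Lemma~\ref{lem:shadow} with $d = 0$, the arc $(u, \sigma_\alpha u)$ determines both the shift and the other end of any safe edge of new colour $\alpha$ at $u$.
    \item
          Suppose that $v_0, v_1, \ldots$ runs repeatedly around a cycle of safe edges whose new colours are alternately $\alpha$ and $\beta$.
          Let $y_m$ be the first entry of $v_m$, and consider the walk $u_m = (x_m, e_m)$ from $u_0 = v_0$.
          We claim that, for $0 \le m \le P$, the vertices $u_m$ and $v_m$ lie in the same sheet and
          \[ x_m = y_m + (-1)^m \psi(S_m). \]
          This holds for $m = 0$.
          Given it for some $m < P$, apply Lemma~\ref{lem:shadow} to the edge $v_m v_{m + 1}$ with $d = (-1)^m \psi(S_m)$.
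          The shift of this edge is then $h = \psi(\lambda(u_m, u_{m + 1}))$, and
          \[ x_{m + 1} = y_{m + 1} - d - h = y_{m + 1} + (-1)^{m + 1} \psi(S_{m + 1}). \]
          So the claim holds.
          Since $u_P = u_0$, we obtain $y_0 = y_P + D$ with $D = \psi(S_P)$.
          By Lemmas~\ref{lem:bounded} and~\ref{lem:nonzero}, $0 < |D| \le B$.

          Next we show that, for all $m \ge 0$, the vertices $v_m$ and $v_{m + P}$ lie in the same sheet and $y_m = y_{m + P} + (-1)^m D$.
          Assume this for $m$.
          The edges $v_m v_{m + 1}$ and $v_{m + P} v_{m + P + 1}$ have the same new colour.
          Apply Lemma~\ref{lem:shadow} to the first with $d = 0$ and to the second with $d = (-1)^m D$.
          Both applications describe the same arc starting at $v_m$.
          So the two edges have the same shift $h$ and end in the same sheet, and
          \[ y_{m + 1} - h = y_{m + P + 1} - (-1)^m D - h, \]
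          as required.
          Hence $y_{qP} = y_0 - qD$ as integers for every $q \ge 0$, which contradicts $|y_{qP}| < \ell/2$.
    \item
          Fix $\alpha = (a, i)$.
          The boundaries of the cells lie on $O(1)$ lines that cross the rows at fixed slopes.
          So for all but $O(1)$ vertices $u$, the coordinates $(t, a)$ of $(u, \sigma_\alpha u)$ satisfy $\|2t\| > B$, and the cell of this arc contains $[t - 5B, t + 5B] \times [a - 5B, a + 5B]$.
          For such a vertex let $\sigma_\alpha u = (y, f)$ and let $h$ be the shift of the arc.
          Then $(y + h, f) \ne u$, and each coordinate of the edge from $u$ to $(y + h, f)$ differs from that of the arc by at most $2B$.
          So this edge is safe and has the same cell and shift as the arc.
          Its new colour is $\alpha$.\qedhere
  \end{enumerate}
\end{proof}

\subsection{The Remaining Edges}\label{sec:remaining}

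Let $V'$ be the set of vertices $(x, e)$ with $x$ at distance greater than $9B$ from $\Gamma$.
Then $|V'| = 3\ell - O(1)$.
Let $H$ be the graph formed by the edges inside $V'$ that are not safe.

\begin{lemma}\label{lem:remaining}
  The new colouring of the safe edges inside $V'$ extends to an acyclic edge-colouring of the complete graph on $V'$ with $O(1)$ additional colours.
\end{lemma}
\begin{proof}
  Consider an edge of $H$ with coordinates $(t, a)$.
  By the choice of $V'$, the square $[t - 3B, t + 3B] \times [a - 3B, a + 3B]$ lies in its box.
  Since the edge is not safe, the box is not contained in the quiet zone and the square meets $L(\pm 31, Q)$.
  The first fact gives
  \begin{equation}\label{eq:loud}
    \|4t\| > \frac{\ell}{40} - \frac{8\ell}{N} > \frac{\ell}{80}.
  \end{equation}
  By the second, we can orient the edge so that $t = 31a + c$, where $c$ belongs to a fixed set of $O(1)$ elements of $\Z_\ell$.
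  If its type is then $(e, f)$, its \emph{tail} and \emph{head} are
  \[ (Aa + c,\; e) \quad \text{and} \quad (-A'a - c,\; f), \qquad \text{where } A = 31 + \nu_e,\ A' = 31 - \nu_f. \]
  The integers $A$ and $A'$ lie between $29$ and $33$, so they are invertible modulo $\ell$.
  They are distinct because $\nu_e + \nu_f \ne 0$.
  In particular $H$ has bounded maximum degree, and we can partition it greedily into $O(1)$ induced matchings.

  Represent each $a$ by an integer in $(-\ell/2, \ell/2)$.
  Refine the partition so that $e$, $f$ and $c$ are constant on each part, and the values of $a$ in a part are congruent modulo $2B + 1$ and lie in an interval of length $\ell/10^5$.
  There are still $O(1)$ parts, and each receives a colour of its own.
  Two induced matchings of $H$ contain no alternating path with three edges, so two parts form no cycle.

  Suppose that a cycle alternates between a part $F$ and safe edges of new colour $(a', i)$.
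  Any two tails of $F$ are within $\ell/1000$ of each other in $\T$, and so are any two heads.
  The cycle has as many safe edges joining two tails as safe edges joining two heads.

  Assume first that it has one of each.
  A safe edge joining tails $(x, e)$ and $(x', e)$ has $2t = x - x'$, so it lies in the quiet zone and $i = 2e$.
  A safe edge joining heads $(y, f)$ and $(y', f)$ gives $i = 2f$ in the same way.
  Hence $e = f$, and~\eqref{eq:sum} gives $\|x + x' - y - y'\| \le 2B$.
  An edge of $F$ from $(x^*, e)$ to $(y^*, e)$ then has
  \[ \|4t\| = \|2x^* - 2y^*\| \le \frac{4\ell}{1000} + 2B, \]
  which contradicts~\eqref{eq:loud} for large $\ell$.

  So every safe edge of the cycle joins a head to a tail.
  Let $a_1, \ldots, a_r$ be the parameters of the edges of $F$ along the cycle, in the direction that goes from tail to head along each of them, with indices modulo $r$.
  By~\eqref{eq:sum},
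  \[ Aa_{q + 1} - A'a_q \equiv (\nu_e + \nu_f)a' + h_q \pmod{\ell}, \qquad |h_q| \le B. \]
  The difference of two of these congruences has both sides smaller than $\ell/2$ in absolute value, so it is an equation of integers.
  Thus for all $q$ and $q'$
  \[ \bigl| A(a_{q + 1} - a_{q' + 1}) - A'(a_q - a_{q'}) \bigr| \le 2B. \]
  With $\Delta = \max_q a_q - \min_q a_q$, this gives $A\Delta \le A'\Delta + 2B$ and $A'\Delta \le A\Delta + 2B$.
  Since $A \ne A'$, we get $\Delta \le 2B$.
  The $a_q$ are congruent modulo $2B + 1$, so they are all equal.
  But the cycle contains at least two different edges of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $n$ be large.
  Since $|V'| = 3\ell - O(1)$ and the permitted values of $\ell$ form an arithmetic progression with difference $N!$, we can choose $\ell$ with
  \[ n \le |V'| \le 3\ell \le n + O(1). \]
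  By Lemmas~\ref{lem:safe} and~\ref{lem:remaining}, the complete graph on $V'$ has an acyclic edge-colouring with $3\ell + O(1) = n + O(1)$ colours.
  Restrict it to any $n$ vertices of $V'$.
  Only $O(1)$ vertices of $V$ have been deleted.
  So by Lemma~\ref{lem:safe}~(c), each of the $3\ell \ge n$ classes of safe edges still misses only $O(1)$ vertices.
  For the finitely many remaining $n$, we give every edge its own colour and enlarge $C$.
\end{proof}

\section{Future Work}\label{sec:future}

The constant $C$ produced by the proof is enormous, mainly because $\chi$ is random and $\psi$ is generic.
An explicit switching function with few cells could reduce it considerably.
Reaching $a'(K_n) \le n + 1$ would prove the acyclic edge-colouring conjecture for complete graphs.

Two features separate Theorem~\ref{thm:main} from Kotzig's conjecture.
The edges of $H$ lie outside the large colour classes, and we do not control how the boundedly many paths formed by two classes pair up their ends.
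Each suggests an intermediate question.
Is there a constant $C$ such that every $K_n$ of even order has a 1-factorization in which any two factors form at most $C$ cycles?
Is there one such that every $K_n$ of even order contains $n - C$ perfect matchings that pairwise form Hamilton cycles?
For the second question, the construction of~\cite{cheng} gives $n - O(n^{0.525})$ matchings.

\end{document}
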